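\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\dual}[1]{\langle#1\rangle_\Gamma}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
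\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{\mathbf{curl}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Stable coupling of FEM and BEM\\ with the single layer operator alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

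\begin{document}

\maketitle

\begin{abstract}
On polyhedral interfaces, the known FEM-BEM couplings that use one integral equation
are guaranteed to be stable only under a restriction on the interior coefficient or on
the meshes. We construct a one-equation coupling that needs no such restriction and
contains just one integral operator, the single layer operator. Its density is the
difference of the normal traces of two Raviart-Thomas fluxes. For every strongly
monotone, Lipschitz continuous material law the scheme is uniquely solvable and
quasi-optimal on arbitrary meshes. For symmetric linear laws it is symmetric, and its
quasi-optimality constant depends only on the shape of the interface.
We also treat the time-harmonic Maxwell equations with bounded measurable material
tensors, and obtain an asymptotically quasi-optimal coupling of edge elements with the
electric field integral operator alone. A correction of finite rank covers the
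resonant wave numbers.
\end{abstract}

\section{Introduction}

Coupled finite element (FEM) and boundary element (BEM) methods are a natural choice
when a bounded inhomogeneous or nonlinear body is surrounded by a homogeneous medium.
The finite element matrices are sparse, whereas each boundary integral operator brings a
dense matrix with singular integrals as entries. One would therefore like to use as few
of these operators as stability permits.

The symmetric coupling of Costabel \cite{Costabel} and Han \cite{Han} employs both
Calder\'on identities. It contains the single layer operator, the double layer operator,
its adjoint and the hypersingular operator, and it is quasi-optimal on every mesh for
every strongly monotone material law \cite{Aurada}. The couplings of Johnson and
N\'ed\'elec \cite{JN} and of Bielak and MacCamy \cite{BM} need one integral equation and
two operators. Their analysis first required a smooth interface \cite{JN} or a boundary
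mesh sufficiently finer than the interior one \cite{Wendland}. Sayas \cite{Sayas} proved
stability on Lipschitz interfaces, and Steinbach \cite{Steinbach} extended this to
diffusion matrices whose eigenvalues exceed $1/4$, the exterior coefficient being one.
The threshold was later replaced by smaller ones that depend on the domain
\cite{OfSteinbach,Ferrari}, but ellipticity does require a threshold \cite{OfSteinbach}.
Conditions of the same kind appear for nonlinear diffusion \cite{Aurada}, for elasticity
\cite{Feischl} and for magnetostatics \cite{Elasmi}. In the last case the coefficient is
the relative reluctivity, which is very small in iron. The one-equation couplings with
flux-based interior methods in \cite{MSS,FHS} involve the hypersingular operator, and
their coercivity calls for an upper bound on the diffusion instead. As the recent paper
\cite{FPPS} points out, among the three classical couplings only the symmetric one is
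guaranteed to be well posed at the discrete level for all coefficients. This leaves open
whether any coupling based on one integral equation can be stable on every Lipschitz
polyhedron, for every coefficient and on every mesh.

In this paper we show that such a coupling exists, and that even the double layer
operator can be dispensed with. We start from the dual approach used by Heuer, Meddahi
and Sayas \cite{HMS}, which goes back to \cite{MVMP}. There the flux is an unknown of the
interior method, the exterior solution supplies a Dirichlet datum, and the normal trace
of the discrete flux is inserted directly into the integral operators. We apply this idea
twice in the same domain: to the physical medium, and to a reference medium with the
exterior coefficient. The difference of the two normal traces is the density of a single
layer potential, whose trace is the Dirichlet datum of both problems. The reference flux
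enters the boundary energy with a negative sign. However, the $L^2$ norm of \emph{every}
solenoidal field strictly dominates the single layer energy of its normal trace. The
formulation is therefore strongly monotone, and no property of the meshes is needed to
transfer this to the discrete problem.

Two further ingredients have a history of their own. Replacing a body by the background
medium and an equivalent surface source is the principle of the differential surface
admittance operator of De Zutter and Knockaert \cite{DZK}, and of the single-source
formulations derived from it, see e.g.\ \cite{Patel}. For equal interior and exterior
coefficients, a related splitting is used in micromagnetics \cite{GCR}. The strict
domination just mentioned is a form of Poincar\'e's comparison of interior and exterior
energies, cf.\ \cite{FriedmanPasciak,SteinbachWendland,CostabelHist}. Our contribution is
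the dual variational form of the equivalent source principle, together with the
stability and convergence theory that this form makes possible.

The main result for diffusion problems is Theorem \ref{cea}. In the symmetric linear case
it gives a C\'ea estimate whose constant is independent of the coefficient, of the size
and shape of the elements, and of the polynomial degree. Theorems \ref{mainMax} and
\ref{mainRes} concern electromagnetic scattering. Here the convergence theory of Hiptmair
\cite{Hiptmair} for polyhedra rests on the full Calder\'on projector. We prove that the
electric field integral operator suffices, for anisotropic and merely measurable
materials of any contrast. We know of no earlier stability proof, for either problem, for
a coupling with the single layer operator alone. There is a price: a second sparse system
appears, and the error bounds contain the approximation error of the reference field,
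see Remark \ref{regularity}. We make no claim about the Johnson-N\'ed\'elec scheme itself.

Section \ref{s2} describes the transmission problem and the reference field. The discrete
scheme is set up in Section \ref{s3}, where we also establish its unique solvability and
consistency. Section \ref{s4} contains the stability and error estimates, and Section
\ref{s5} is devoted to Maxwell's equations.

We write $\norm{\cdot}_{s,\mathcal O}$ for the norm of $H^s(\mathcal O)$ and of its vector
valued version, and $(\cdot,\cdot)_{\mathcal O}$ for the $L^2(\mathcal O)$ product. On a
Lipschitz boundary $\Gamma$, the brackets $\dual{\cdot,\cdot}$ stand for the duality
between $H^{-1/2}(\Gamma)$ and $H^{1/2}(\Gamma)$, in either order. The graph norms of
$\mathbf H(\dv,\mathcal O)$ and $\mathbf H(\curl,\mathcal O)$ are
$\norm{\cdot}_{\dv,\mathcal O}$ and $\norm{\cdot}_{\curl,\mathcal O}$. If $\mathcal O$ is
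$\R^3$ or an exterior Lipschitz domain, then
$W(\mathcal O):=\{v\in L^6(\mathcal O);\ \nabla v\in L^2(\mathcal O)^3\}$, which is a
Hilbert space with the norm $\norm{\nabla v}_{0,\mathcal O}$.

\section{The model problem}\label{s2}

Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz polyhedron such that $\Omega$ and
$\Omega^e:=\R^3\setminus\bar\Omega$ are connected. Its boundary is $\Gamma$ and its outer
unit normal is $\n$. Given $f\in L^2(\Omega)$, $g_0\in H^{1/2}(\Gamma)$ and
$g_1\in H^{-1/2}(\Gamma)$, we look for $u\in H^1(\Omega)$ and $u^e\in W(\Omega^e)$ with
\begin{equation}\label{model}
\begin{array}{rcll}
-\dv\ba(\cdot,\nabla u)&=&f&\text{in $\Omega$},\\[1ex]
u&=&u^e+g_0&\text{on $\Gamma$},\\[1ex]
\ba(\cdot,\nabla u)\cdot\n&=&\partial_{\n}u^e+g_1&\text{on $\Gamma$},\\[1ex]
-\Delta u^e&=&0&\text{in $\Omega^e$}.
\end{array}
\end{equation}
The law $\ba:\Omega\times\R^3\to\R^3$ is measurable in $\x$, satisfies
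$\ba(\x,\mathbf 0)=\mathbf 0$ and, for some $0<\alpha_0\le\alpha_1$,
\[
 (\ba(\x,\bp)-\ba(\x,\bq))\cdot(\bp-\bq)\ge\alpha_0\abs{\bp-\bq}^2,\qquad
 \abs{\ba(\x,\bp)-\ba(\x,\bq)}\le\alpha_1\abs{\bp-\bq}
\]
for all $\x$, $\bp$ and $\bq$. Nothing is assumed about the size of $\alpha_0$ or
$\alpha_1$. A strongly monotone and Lipschitz continuous map from a Hilbert space to its
dual is bijective \cite[Section 25.4]{Zeidler}. After lifting $g_0$, this theorem applies
in $W(\R^3)$ and shows that \eqref{model} has exactly one solution.

The same theorem provides the inverse $\bc(\x,\cdot)$ of $\ba(\x,\cdot)$. We fix a number
$L\ge1$ and a bounded, symmetric, uniformly positive definite matrix field $M$ such that,
omitting $\x$,
\begin{equation}\label{law}
\begin{split}
 (\bc(\bp)-\bc(\bq))\cdot(\bp-\bq)&\ge\abs{M^{1/2}(\bp-\bq)}^2,\\
 \abs{M^{-1/2}(\bc(\bp)-\bc(\bq))}&\le L\,\abs{M^{1/2}(\bp-\bq)}.
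\end{split}
\end{equation}
The choice $M=\alpha_0\alpha_1^{-2}I$, $L=\alpha_1^2\alpha_0^{-2}$ is always possible. If
$\ba(\x,\bp)=D(\x)\bp$ with a symmetric matrix $D$, we take $M=D^{-1}$ and $L=1$, whatever
the contrast and the anisotropy of $D$.

We need a few standard facts, for which we refer to \cite{McLean}, about the single layer
potential and the single layer operator
\[
 \Psi\xi(\x):=\int_\Gamma\frac{\xi(\y)}{4\pi\abs{\x-\y}}\,dS(\y),\qquad
 V\xi:=(\Psi\xi)|_\Gamma .
\]
For $\xi\in H^{-1/2}(\Gamma)$, the function $\Psi\xi\in W(\R^3)$ is characterized by
\begin{equation}\label{slp}
 (\nabla\Psi\xi,\nabla v)_{\R^3}=\dual{\xi,v}\qquad\forall v\in W(\R^3).
\end{equation}
Thus it is harmonic off $\Gamma$, and its interior normal derivative minus its exterior
normal derivative equals $\xi$. The operator $V:H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$ is a
symmetric isomorphism, and
\[
 \norm{\xi}_V:=\dual{\xi,V\xi}^{1/2}=\norm{\nabla\Psi\xi}_{0,\R^3}
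\]
is equivalent to $\norm{\xi}_{-1/2,\Gamma}$. We denote by $\kappa$ the smallest constant
such that
\begin{equation}\label{kappa}
 \norm{\nabla\Psi\xi}_{0,\Omega}\le\kappa\,\norm{\nabla\Psi\xi}_{0,\Omega^e}
 \qquad\forall\xi\in H^{-1/2}(\Gamma).
\end{equation}
It is finite because the trace $W(\Omega^e)\to H^{1/2}(\Gamma)$ and the harmonic extension
$H^{1/2}(\Gamma)\to H^1(\Omega)$ are bounded. It depends only on the shape of $\Omega$.

Let $(u,u^e)$ solve \eqref{model} and put $\phi:=V^{-1}(u^e|_\Gamma)$, so that
$u^e=\Psi\phi$ in $\Omega^e$. The physical flux, the reference potential and the
reference flux are
\[
 \bsigma:=\ba(\cdot,\nabla u),\qquad z:=(\Psi\phi)|_\Omega,\qquad\bzeta:=\nabla z .
\]
They solve the two Dirichlet problems
\begin{equation}\label{two}
\begin{array}{llll}
 \bc(\bsigma)=\nabla u,&\dv\bsigma=-f&\text{in $\Omega$},\qquad&u=V\phi+g_0\quad\text{on $\Gamma$},\\[1ex]
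 \bzeta=\nabla z,&\dv\bzeta=0&\text{in $\Omega$},&z=V\phi\quad\text{on $\Gamma$}.
\end{array}
\end{equation}
The jump relation for $\Psi$ and the third equation of \eqref{model} close the system:
\begin{equation}\label{density}
 \phi=\bzeta\cdot\n-\partial_{\n}u^e=(\bzeta-\bsigma)\cdot\n+g_1 .
\end{equation}

\section{The single layer FEM-BEM formulation}\label{s3}

Let $\cT_h$ and $\cT_h^\circ$ be two conforming tetrahedral meshes of $\bar\Omega$, and
let $h$ be the largest diameter of their elements. The meshes may coincide or be entirely
unrelated, and for the moment we do not assume shape regularity. With $\cP_j(K)$ the
polynomials of degree at most $j$ on $K$, and $m\ge1$, we use the Raviart-Thomas pair
\begin{align*}
 \bSigma_h&:=\set{\btau\in\mathbf H(\dv,\Omega);\
   \btau|_K\in\cP_{m-1}(K)^3+\x\,\cP_{m-1}(K)\quad\forall K\in\cT_h},\\
 Q_h&:=\set{v\in L^2(\Omega);\ v|_K\in\cP_{m-1}(K)\quad\forall K\in\cT_h},
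\end{align*}
and the analogous pair $\bSigma_h^\circ$, $Q_h^\circ$ on $\cT_h^\circ$. These spaces
satisfy (cf.\ \cite{BBF})
\begin{equation}\label{onto}
 \dv\bSigma_h=Q_h,\qquad\dv\bSigma_h^\circ=Q_h^\circ .
\end{equation}
The $L^2(\Omega)$-orthogonal projection onto $Q_h$ is called $P_h$.

We write both problems of \eqref{two} in mixed form and eliminate $\phi$ by
\eqref{density}. This gives our scheme: find $(\bsigma_h,u_h)\in\bSigma_h\times Q_h$ and
$(\bzeta_h,z_h)\in\bSigma_h^\circ\times Q_h^\circ$ such that
\begin{equation}\label{scheme}
\begin{split}
 (\bc(\bsigma_h),\btau)_\Omega+\dual{\btau\cdot\n,V((\bsigma_h-\bzeta_h)\cdot\n)}
   +(u_h,\dv\btau)_\Omega&=\dual{\btau\cdot\n,Vg_1+g_0},\\
 (\bzeta_h,\bfeta)_\Omega+\dual{\bfeta\cdot\n,V((\bsigma_h-\bzeta_h)\cdot\n)}
   +(z_h,\dv\bfeta)_\Omega&=\dual{\bfeta\cdot\n,Vg_1},\\
 \dv\bsigma_h=-P_hf,\qquad\dv\bzeta_h&=0,
\end{split}
\end{equation}
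for all $\btau\in\bSigma_h$ and $\bfeta\in\bSigma_h^\circ$. The exterior solution is
approximated by
\[
 u_h^e:=\Psi\bigl((\bzeta_h-\bsigma_h)\cdot\n+g_1\bigr)\qquad\text{in $\Omega^e$}.
\]
If the two meshes agree on $\Gamma$, the only dense matrix of the system is the Galerkin
matrix of $V$ for discontinuous polynomials of degree $m-1$. For a symmetric linear law,
the system becomes symmetric when the equations for $(\bzeta_h,z_h)$ are multiplied by
$-1$.

The analysis takes place in the spaces
\[
 \bZ:=\set{\bfeta\in\mathbf H(\dv,\Omega);\ \dv\bfeta=0},\qquad
 \cY:=\mathbf H(\dv,\Omega)\times\bZ ,
\]
and in the affine subspace
\[
 \cY_h(f):=\set{(\btau,\bfeta)\in\bSigma_h\times\bSigma_h^\circ;\
 \dv\btau=-P_hf,\ \dv\bfeta=0}\subset\cY,
\]
which is not empty by \eqref{onto}. We abbreviate $\hat\bsigma=(\bsigma,\bzeta)$,
$\hat\bsigma_h=(\bsigma_h,\bzeta_h)$ and $\hat\btau=(\btau,\bfeta)$. For
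$\hat\btau,\hat\btau'\in\cY$ we set
\begin{align*}
 A(\hat\btau';\hat\btau)&:=(\bc(\btau'),\btau)_\Omega+(\bfeta',\bfeta)_\Omega
   +\dual{(\btau+\bfeta)\cdot\n,V((\btau'-\bfeta')\cdot\n)},\\
 F(\hat\btau)&:=\dual{\btau\cdot\n,g_0}+\dual{(\btau+\bfeta)\cdot\n,Vg_1}.
\end{align*}
Adding the first two equations of \eqref{scheme} for solenoidal test functions, we find
\begin{equation}\label{compact}
 \hat\bsigma_h\in\cY_h(f),\qquad
 A(\hat\bsigma_h;\hat\btau)=F(\hat\btau)\quad\forall\hat\btau\in\cY_h(0).
\end{equation}
The part of $A$ that involves only the reference fluxes is
\[
 (\bfeta',\bfeta)_*:=(\bfeta',\bfeta)_\Omega-\dual{\bfeta\cdot\n,V(\bfeta'\cdot\n)}.
\]
In spite of the minus sign it is an inner product on $\bZ$. This is the classical fact
mentioned in the introduction, and we prove it with the constants that we need.

\begin{lemma}\label{key}
Let $\bfeta\in\bZ$ and $w:=\Psi(\bfeta\cdot\n)$. Then
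\begin{equation}\label{key1}
 \norm{\bfeta}_*^2:=(\bfeta,\bfeta)_*
 =\norm{\bfeta-\nabla w}_{0,\Omega}^2+\norm{\nabla w}_{0,\Omega^e}^2
\end{equation}
and
\begin{equation}\label{key2}
 \norm{\bfeta\cdot\n}_V\le\kappa\norm{\bfeta}_*,\qquad
 \norm{\bfeta}_*^2\le\norm{\bfeta}_{0,\Omega}^2\le(1+\kappa^2)\norm{\bfeta}_*^2 .
\end{equation}
\end{lemma}
\begin{proof}
Since $\dv\bfeta=0$, identity \eqref{slp} and Green's formula give
\begin{equation}\label{key3}
 \norm{\bfeta\cdot\n}_V^2=\norm{\nabla w}_{0,\R^3}^2=\dual{\bfeta\cdot\n,w}
 =(\bfeta,\nabla w)_\Omega .
\end{equation}
Hence the right-hand side of \eqref{key1} equals
\[
 \norm{\bfeta}_{0,\Omega}^2-2(\bfeta,\nabla w)_\Omega+\norm{\nabla w}_{0,\R^3}^2
 =\norm{\bfeta}_{0,\Omega}^2-\norm{\bfeta\cdot\n}_V^2=(\bfeta,\bfeta)_* .
\]
By \eqref{kappa} we have
$(1+\kappa^2)\norm{\nabla w}_{0,\Omega}^2\le\kappa^2\norm{\bfeta\cdot\n}_V^2$. The
Cauchy-Schwarz inequality in \eqref{key3} then yields
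$(1+\kappa^2)\norm{\bfeta\cdot\n}_V^2\le\kappa^2\norm{\bfeta}_{0,\Omega}^2$. All the bounds
in \eqref{key2} follow from this and from
$\norm{\bfeta}_{0,\Omega}^2=\norm{\bfeta}_*^2+\norm{\bfeta\cdot\n}_V^2$.
\end{proof}

We can now equip $\cY$ with the energy norm
\[
 \norm{\hat\btau}:=\left(\norm{M^{1/2}\btau}_{0,\Omega}^2+\norm{\btau\cdot\n}_V^2
 +\norm{\bfeta}_*^2\right)^{1/2}.
\]

\begin{lemma}\label{monotone}
For all $\hat\btau_1,\hat\btau_2,\hat\btau\in\cY$,
\begin{align}
 A(\hat\btau_1;\hat\btau_1-\hat\btau_2)-A(\hat\btau_2;\hat\btau_1-\hat\btau_2)
   &\ge\norm{\hat\btau_1-\hat\btau_2}^2,\label{mon}\\
 \abs{A(\hat\btau_1;\hat\btau)-A(\hat\btau_2;\hat\btau)}
   &\le(L+\kappa)\norm{\hat\btau_1-\hat\btau_2}\,\norm{\hat\btau}.\label{lip}
\end{align}
\end{lemma}
\begin{proof}
Put $\hat\btau'=(\btau',\bfeta'):=\hat\btau_1-\hat\btau_2$. Expanding the boundary term we
obtain $A(\hat\btau_1;\hat\btau)-A(\hat\btau_2;\hat\btau)=T_1+T_2$ with
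\begin{align*}
 T_1&:=(\bc(\btau_1)-\bc(\btau_2),\btau)_\Omega+\dual{\btau\cdot\n,V(\btau'\cdot\n)}
   +(\bfeta',\bfeta)_*,\\
 T_2&:=\dual{\bfeta\cdot\n,V(\btau'\cdot\n)}-\dual{\btau\cdot\n,V(\bfeta'\cdot\n)}.
\end{align*}
If $\hat\btau=\hat\btau'$, then $T_2=0$ by the symmetry of $V$, and
$T_1\ge\norm{\hat\btau'}^2$ by \eqref{law}. This is \eqref{mon}. For general $\hat\btau$,
\eqref{law} and the Cauchy-Schwarz inequality give
$\abs{T_1}\le L\norm{\hat\btau'}\norm{\hat\btau}$, while \eqref{key2} gives
\[
 \abs{T_2}\le\kappa\left(\norm{\btau'\cdot\n}_V\norm{\bfeta}_*
 +\norm{\bfeta'}_*\norm{\btau\cdot\n}_V\right)\le\kappa\norm{\hat\btau'}\,\norm{\hat\btau}.
 \qedhere
\]
\end{proof}

\begin{prop}\label{wellposed}
For every pair of meshes and every $m\ge1$, problem \eqref{scheme} has exactly one
solution.
\end{prop}
\begin{proof}
Fix $\hat\btau_0\in\cY_h(f)$. By Lemma \ref{monotone}, the map
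$\hat\bdelta\mapsto A(\hat\btau_0+\hat\bdelta;\cdot)$ from the finite-dimensional space
$\cY_h(0)$ to its dual is strongly monotone and Lipschitz continuous. Hence
\eqref{compact} has a unique solution $\hat\bsigma_h$. The linear functional
$\btau\mapsto F((\btau,\mathbf 0))-A(\hat\bsigma_h;(\btau,\mathbf 0))$ on $\bSigma_h$
vanishes on the kernel of the divergence. By \eqref{onto} it equals
$(u_h,\dv\btau)_\Omega$ for exactly one $u_h\in Q_h$, and this is the first equation of
\eqref{scheme}. The second equation determines $z_h$ in the same way.
\end{proof}

Consistency holds without any additional regularity.

\begin{prop}\label{consistent}
The fields $\hat\bsigma=(\bsigma,\bzeta)$ and $u$ of Section \ref{s2} satisfy
\[
 A(\hat\bsigma;\hat\btau)+(u,\dv\btau)_\Omega=F(\hat\btau)\qquad\forall\hat\btau\in\cY .
\]
\end{prop}
\begin{proof}
By \eqref{two} and Green's formula,
\[
 (\bc(\bsigma),\btau)_\Omega+(u,\dv\btau)_\Omega=\dual{\btau\cdot\n,V\phi+g_0},\qquad
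 (\bzeta,\bfeta)_\Omega=\dual{\bfeta\cdot\n,V\phi}.
\]
We add these identities and insert \eqref{density}.
\end{proof}

\section{Convergence analysis}\label{s4}

We first prove stability and a C\'ea estimate with explicit constants, valid on all
meshes. Convergence in the usual norms, and its order, are then obtained for shape
regular families.

\subsection{Stability of the single layer FEM-BEM method}

\begin{theorem}\label{cea}
For every law $\ba$ as in Section \ref{s2}, every pair of meshes and every $m\ge1$, the
solution of \eqref{scheme} satisfies
\begin{equation}\label{stab}
 \norm{\hat\bsigma_h}\le\norm{V^{-1}g_0}_V+(1+\kappa^2)^{1/2}\norm{g_1}_V
 +(1+L+\kappa)\inf_{\hat\btau\in\cY_h(f)}\norm{\hat\btau}
\end{equation}
and
\begin{equation}\label{quasi}
 \norm{\hat\bsigma-\hat\bsigma_h}\le(1+L+\kappa)
 \inf_{\hat\btau\in\cY_h(f)}\norm{\hat\bsigma-\hat\btau}.
\end{equation}
Moreover,
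$\norm{\nabla(u^e-u_h^e)}_{0,\Omega^e}\le\sqrt2\,\norm{\hat\bsigma-\hat\bsigma_h}$.
For symmetric linear laws, the constant in \eqref{quasi} is $2+\kappa$.
\end{theorem}
\begin{proof}
Let $\hat\btau\in\cY_h(f)$ and $\hat\bdelta:=\hat\bsigma_h-\hat\btau\in\cY_h(0)$. From
\eqref{mon} and \eqref{compact},
\begin{equation}\label{start}
 \norm{\hat\bdelta}^2\le A(\hat\bsigma_h;\hat\bdelta)-A(\hat\btau;\hat\bdelta)
 =F(\hat\bdelta)-A(\hat\btau;\hat\bdelta).
\end{equation}
By \eqref{key2},
$\abs{F(\hat\bdelta)}\le(\norm{V^{-1}g_0}_V+(1+\kappa^2)^{1/2}\norm{g_1}_V)\norm{\hat\bdelta}$.
Since $A(\mathbf 0;\cdot)=0$, estimate \eqref{lip} gives
$\abs{A(\hat\btau;\hat\bdelta)}\le(L+\kappa)\norm{\hat\btau}\norm{\hat\bdelta}$. The
triangle inequality now proves \eqref{stab}.

By Proposition \ref{consistent} we may replace $F(\hat\bdelta)$ by
$A(\hat\bsigma;\hat\bdelta)$ in \eqref{start}. Then \eqref{lip} shows that
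$\norm{\hat\bdelta}\le(L+\kappa)\norm{\hat\bsigma-\hat\btau}$, which implies
\eqref{quasi}. Finally,
\[
 u^e-u_h^e=\Psi((\bzeta-\bzeta_h)\cdot\n)-\Psi((\bsigma-\bsigma_h)\cdot\n),
\]
and \eqref{key1} yields
$\norm{\nabla(u^e-u_h^e)}_{0,\Omega^e}\le\norm{\bzeta-\bzeta_h}_*
+\norm{(\bsigma-\bsigma_h)\cdot\n}_V$.
\end{proof}

\begin{remark}
The role of the dual approach becomes visible when the reference flux is eliminated.
Given $\lambda\in H^{-1/2}(\Gamma)$, let $\bzeta_h\in\bSigma_h^\circ\cap\bZ$ solve the
second equation of \eqref{scheme} with $g_1=0$ and with $\lambda$ in place of
$\bsigma_h\cdot\n$. Then $N_h\lambda:=V(\lambda-\bzeta_h\cdot\n)$ approximates, up to the
sign, the exterior Neumann-to-Dirichlet map. That equation is the optimality condition of
a problem which is concave by Lemma \ref{key}, and
\[
 \dual{\lambda,N_h\lambda}=\max_{\bfeta\in\bSigma_h^\circ\cap\bZ}
 \left(\norm{\lambda-\bfeta\cdot\n}_V^2-\norm{\bfeta}_{0,\Omega}^2\right)
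 \ge\norm{\lambda}_V^2
\]
however coarse $\cT_h^\circ$ may be. A primal method would subtract the interior
Dirichlet-to-Neumann map from $V^{-1}$. Conforming discretizations overestimate the former
and underestimate the latter, so both errors would work against positivity.
\end{remark}

\subsection{Asymptotic error estimates}

From now on $m$ is fixed and the meshes belong to shape regular families. The symbol
$\lesssim$ indicates an inequality up to a factor that may depend on $\Omega$, the
coefficients, $m$ and the shape regularity, but not on $h$ or the data. We write
$\norm{v}_{s,\cT_h}^2:=\sum_{K\in\cT_h}\norm{v}_{s,K}^2$. The following properties hold on
both meshes, see \cite{BBF,Monk}.

\begin{lemma}\label{RT}
Every $v\in Q_h$ is the divergence of some $\btau\in\bSigma_h$ with
$\norm{\btau}_{\dv,\Omega}\lesssim\norm{v}_{0,\Omega}$. If $1/2<s\le m$, then
\[
 \inf_{\btau\in\bSigma_h}\norm{\brho-\btau}_{\dv,\Omega}
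 \lesssim h^s\left(\norm{\brho}_{s,\cT_h}+\norm{\dv\brho}_{s,\cT_h}\right),\qquad
 \norm{v-P_hv}_{0,\Omega}\lesssim h^s\norm{v}_{s,\cT_h}
\]
for all $\brho\in\mathbf H(\dv,\Omega)$ and $v\in L^2(\Omega)$ for which the right-hand
sides are finite.
\end{lemma}

\begin{theorem}\label{main}
The total error
\[
 e_h:=\norm{\bsigma-\bsigma_h}_{\dv,\Omega}+\norm{\bzeta-\bzeta_h}_{0,\Omega}
 +\norm{u-u_h}_{0,\Omega}+\norm{\nabla(u^e-u_h^e)}_{0,\Omega^e}
\]
satisfies
\begin{equation}\label{total}
 e_h\lesssim\inf_{\btau\in\bSigma_h}\norm{\bsigma-\btau}_{\dv,\Omega}
 +\inf_{\bfeta\in\bSigma_h^\circ}\norm{\bzeta-\bfeta}_{\dv,\Omega}
 +\norm{u-P_hu}_{0,\Omega}.
\end{equation}
In particular, $e_h\to0$ as $h\to0$ for all data. If $1/2<s\le m$ and the norms below are
finite, then
\[
 e_h\lesssim h^s\left(\norm{\bsigma}_{s,\cT_h}+\norm{f}_{s,\cT_h}+\norm{u}_{s,\cT_h}
 +\norm{\bzeta}_{s,\cT_h^\circ}\right).
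\]
\end{theorem}
\begin{proof}
Take $\btau\in\bSigma_h$ and $\bfeta\in\bSigma_h^\circ$. Lemma \ref{RT} provides
$\btau'\in\bSigma_h$ and $\bfeta'\in\bSigma_h^\circ$ with
$\dv\btau'=P_h\dv(\bsigma-\btau)$, $\dv\bfeta'=-\dv\bfeta$ and
\[
 \norm{\btau'}_{\dv,\Omega}\lesssim\norm{\bsigma-\btau}_{\dv,\Omega},\qquad
 \norm{\bfeta'}_{\dv,\Omega}\lesssim\norm{\bzeta-\bfeta}_{\dv,\Omega}.
\]
The pair $(\btau+\btau',\bfeta+\bfeta')$ lies in $\cY_h(f)$. As the normal trace is
bounded on $\mathbf H(\dv,\Omega)$, estimate \eqref{quasi} gives
\[
 \norm{\hat\bsigma-\hat\bsigma_h}\lesssim\norm{\bsigma-\btau}_{\dv,\Omega}
 +\norm{\bzeta-\bfeta}_{\dv,\Omega}.
\]
By \eqref{key2} and Theorem \ref{cea}, this controls the $L^2$ errors of both fluxes and
the exterior error. Furthermore,
$\norm{\dv(\bsigma-\bsigma_h)}_{0,\Omega}=\norm{f-P_hf}_{0,\Omega}
\le\norm{\dv(\bsigma-\btau)}_{0,\Omega}$.

It remains to bound $P_hu-u_h$. Choose $\brho\in\bSigma_h$ with $\dv\brho=P_hu-u_h$ as in
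Lemma \ref{RT}. Proposition \ref{consistent}, the first equation of \eqref{scheme} and
\eqref{lip} give
\begin{multline*}
 \norm{P_hu-u_h}_{0,\Omega}^2=(u-u_h,\dv\brho)_\Omega
 =A(\hat\bsigma_h;(\brho,\mathbf 0))-A(\hat\bsigma;(\brho,\mathbf 0))\\
 \lesssim\norm{\hat\bsigma-\hat\bsigma_h}\,\norm{P_hu-u_h}_{0,\Omega}.
\end{multline*}
This proves \eqref{total}. The other two assertions follow from Lemma \ref{RT} and the
density of smooth functions.
\end{proof}

\begin{remark}\label{regularity}
The reference potential $z$ is the harmonic extension of $u^e|_\Gamma$ to $\Omega$.
Suppose that $\Omega$ is convex and that $u^e|_\Gamma$ is the trace of a function in
$H^{1+s}(\Omega)$, with $0\le s\le1$. Then $\bzeta\in H^s(\Omega)^3$, by $H^2$ regularity
and interpolation, so the reference field does not reduce the order of the method with
$m=1$. For nonconvex $\Omega$ or larger $m$, edge and vertex singularities of $z$ can
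limit the order on uniform meshes, as happens with the density in other indirect methods.
By \eqref{total}, only $\cT_h^\circ$ has to resolve them.
\end{remark}

\section{Time-harmonic Maxwell equations}\label{s5}

The same construction applies to electromagnetic scattering if the magnetic field is
taken as the unknown. In this section functions are complex valued, and all products and
dualities are antilinear in their second argument.

Let $k>0$ and let $\epsilon,\mu\in L^\infty(\Omega;\mathbb C^{3\times3})$ have uniformly
positive definite Hermitian parts. Then $\epsilon^{-1}$ has the same properties. On
$\bX:=\mathbf H(\curl,\Omega)$, the tangential trace
$\gamma\bv=\n\times\bv\in H^{-1/2}(\Gamma)^3$ is defined by
\begin{equation}\label{green}
 \dual{\gamma\bv,\bphi}=(\curl\bv,\bphi)_\Omega-(\bv,\curl\bphi)_\Omega
 \qquad\forall\bphi\in H^1(\Omega)^3 .
\end{equation}
It satisfies $\dv_\Gamma\gamma\bv=-\n\cdot\curl\bv$. The trace $\n\times\bv$ taken from
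$\Omega^e$ is written $\gamma^e\bv$. The incident field $\bH^i$ solves
$\curl\curl\bH^i=k^2\bH^i$ in a neighborhood of $\bar\Omega$. We seek $\bH\in\bX$ and a
scattered field $\bH^s$, in $\mathbf H(\curl)$ on bounded subsets of $\Omega^e$, such that
\begin{equation}\label{maxwell}
\begin{array}{rcll}
 \curl(\epsilon^{-1}\curl\bH)-k^2\mu\bH&=&\mathbf 0&\text{in $\Omega$},\\[1ex]
 \gamma\bH&=&\gamma^e(\bH^s+\bH^i)&\text{on $\Gamma$},\\[1ex]
 \gamma(\epsilon^{-1}\curl\bH)&=&\gamma^e\curl(\bH^s+\bH^i)&\text{on $\Gamma$},\\[1ex]
 \curl\curl\bH^s-k^2\bH^s&=&\mathbf 0&\text{in $\Omega^e$},\\[1ex]
 \curl\bH^s\times\x/\abs{\x}-ik\bH^s&=&o(1/\abs{\x})&\text{as $\abs{\x}\to\infty$}.
\end{array}
\end{equation}
We assume throughout that \eqref{maxwell} has only the trivial solution when
$\bH^i=\mathbf 0$. This is a condition on the physical problem, without which it would
not be well posed.

\subsection{The coupled formulation}

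Let $\Psi_k$ and $V_k$ be the single layer potential and operator with kernel
$e^{ik\abs{\x-\y}}/(4\pi\abs{\x-\y})$. Like $\Psi$ and $V$, they act componentwise on
vector fields. The difference $V_k-V:H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$ is compact
\cite{BuffaHiptmair}. On $\bX\times\bX$ we consider the bounded forms
\begin{align*}
 b(\bu,\bv)&:=(\epsilon^{-1}\curl\bu,\curl\bv)_\Omega-k^2(\mu\bu,\bv)_\Omega,\\
 b_0(\bu,\bv)&:=(\curl\bu,\curl\bv)_\Omega-k^2(\bu,\bv)_\Omega,\\
 t(\bu,\bv)&:=\dual{V_k(\n\cdot\curl\bu),\n\cdot\curl\bv}-k^2\dual{V_k\gamma\bu,\gamma\bv}.
\end{align*}
The last one is the form of the electric field integral equation, evaluated at the
surface currents $\gamma\bu$ and $\gamma\bv$.

The magnetic field of the current $\gamma\bu$ is $\cH\bu:=\curl\Psi_k\gamma\bu$. By
\cite{BuffaHiptmair}, it solves $\curl\curl\cH\bu=k^2\cH\bu$ off $\Gamma$ and satisfies
the radiation condition. Moreover,
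$\curl\cH\bu=k^2\Psi_k\gamma\bu-\nabla\Psi_k(\n\cdot\curl\bu)$ off $\Gamma$, and
\begin{equation}\label{jumps}
 \gamma^e\cH\bu-\gamma\cH\bu=\gamma\bu,\qquad\gamma^e\curl\cH\bu=\gamma\curl\cH\bu .
\end{equation}
Inserting the expressions for $\cH\bu$ and $\curl\cH\bu$ in $b_0$, and using \eqref{green}
and the divergence theorem, we get
\begin{equation}\label{bt}
 b_0(\cH\bu,\bv)=-t(\bu,\bv)\qquad\forall\bu,\bv\in\bX .
\end{equation}
We denote the space of cavity modes by
\[
 \cN_k:=\set{\bw\in\bX;\ b_0(\bw,\bv)=0\quad\forall\bv\in\bX}.
\]
It has finite dimension, and it is trivial except for a discrete set of wave numbers
\cite{Monk}. These exceptional values are treated in Section \ref{sres}.

The counterpart of \eqref{two}--\eqref{density} reads: find $\bH\in\bX$ and a reference
field $\bG\in\bX$ such that
\begin{equation}\label{coupled}
\begin{array}{rcll}
 b(\bH,\bv)+t(\bH-\bG,\bv)&=&b_0(\bH^i,\bv)&\forall\bv\in\bX,\\[1ex]
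 b_0(\bG,\bw)+t(\bH-\bG,\bw)&=&b_0(\bH^i,\bw)&\forall\bw\in\bX .
\end{array}
\end{equation}
Let $\bX_h$ and $\bX_h^\circ$ be the N\'ed\'elec spaces of the first kind and of order $m$
on $\cT_h$ and $\cT_h^\circ$, without boundary conditions. Our scheme is the Galerkin
method for \eqref{coupled} in $\bX_h\times\bX_h^\circ$, and its solution is denoted by
$(\bH_h,\bG_h)$. The associated form and norm are
\begin{gather*}
 B(\bH,\bG;\bv,\bw):=b(\bH,\bv)+b_0(\bG,\bw)+t(\bH-\bG,\bv+\bw),\\
 \norm{(\bv,\bw)}_{\bX}^2:=\norm{\bv}_{\curl,\Omega}^2+\norm{\bw}_{\curl,\Omega}^2 .
\end{gather*}

\begin{prop}\label{equiv}
Assume that $\cN_k=\{\mathbf 0\}$. If $(\bH,\bG)$ solves \eqref{coupled}, then $\bH$ and
$\bH^s:=\cH(\bH-\bG)|_{\Omega^e}$ solve \eqref{maxwell}. For $\bH^i=\mathbf 0$, the only
solution of \eqref{coupled} is the trivial one.
\end{prop}
\begin{proof}
Set $\bU:=\bH^i+\cH(\bH-\bG)$ on both sides of $\Gamma$. By \eqref{bt}, the second
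equation of \eqref{coupled} says that $b_0(\bG-\bU,\cdot)=0$. Hence $\bG=\bU$ in $\Omega$,
and \eqref{jumps} gives $\gamma^e\bU=\gamma\bG+\gamma(\bH-\bG)=\gamma\bH$. Again by
\eqref{bt}, the first equation becomes
\begin{equation}\label{first}
 b(\bH,\bv)=(\curl\bU,\curl\bv)_\Omega-(\curl\curl\bU,\bv)_\Omega\qquad\forall\bv\in\bX .
\end{equation}
The right-hand side vanishes for compactly supported $\bv$, which proves the differential
equation for $\bH$. Taking then $\bv\in H^1(\Omega)^3$ and using \eqref{green} and
\eqref{jumps}, we find $\gamma(\epsilon^{-1}\curl\bH)=\gamma\curl\bU=\gamma^e\curl\bU$.
Thus \eqref{maxwell} holds.

If $\bH^i=\mathbf 0$, it follows that $\bH=\mathbf 0$. Subtracting the two equations of
\eqref{coupled} then gives $b_0(\bG,\cdot)=0$, so that $\bG=\mathbf 0$.
\end{proof}

\subsection{Technical results}

Lemma \ref{key}, applied to real and imaginary parts, controls $\curl\bG$. The gradient
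part of $\bG$ requires a companion estimate. It is another form of the contraction
property of the double layer operator \cite{SteinbachWendland,CostabelHist}, and we give a
direct proof.

\begin{lemma}\label{keygrad}
For all $p\in H^1(\Omega)$,
\[
 \norm{\nabla p}_{0,\Omega}^2\lesssim\norm{\nabla p}_{0,\Omega}^2-\norm{\gamma\nabla p}_V^2 .
\]
\end{lemma}
\begin{proof}
The field $\bw:=\Psi\gamma\nabla p\in W(\R^3)^3$ satisfies
$\dv\bw=\Psi\dv_\Gamma\gamma\nabla p=0$. Therefore
$\norm{\curl\bw}_{0,\R^3}=\norm{\nabla\bw}_{0,\R^3}$, and \eqref{slp} and \eqref{green}
give
\[
 \norm{\gamma\nabla p}_V^2=\norm{\curl\bw}_{0,\R^3}^2=\dual{\gamma\nabla p,\bw}
 =-(\nabla p,\curl\bw)_\Omega .
\]
Let $\brho$ be the sum of $\curl\bw$ and of the extension of $\nabla p$ by zero. Expanding
the square we obtain
\[
 \norm{\brho}_{0,\R^3}^2=\norm{\nabla p}_{0,\Omega}^2-\norm{\gamma\nabla p}_V^2 .
\]
We may assume that $p$ has mean value zero. Then it has an extension
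$\tilde p\in H^1(\R^3)$ with $\norm{\nabla\tilde p}_{0,\R^3}\lesssim\norm{\nabla p}_{0,\Omega}$.
As curls and gradients are orthogonal in $L^2(\R^3)^3$,
\[
 \norm{\nabla p}_{0,\Omega}^2=(\brho,\nabla\tilde p)_{\R^3}
 \lesssim\norm{\brho}_{0,\R^3}\norm{\nabla p}_{0,\Omega}.\qedhere
\]
\end{proof}

The next lemma is a version of the well-known discrete compactness of edge elements. It
rests on two published results. First, the subspace of $\bX$ that is $L^2$-orthogonal to
$\nabla H^1(\Omega)$ is compactly embedded in $L^2(\Omega)^3$ \cite{Weber}. Second, there
are projections $\pi_h:L^2(\Omega)^3\to\bX_h$, bounded in $L^2(\Omega)^3$ uniformly in
$h$, that map $\nabla H^1(\Omega)$ into itself \cite{AFW,ErnGuermond}.

\begin{lemma}\label{split}
Let $\bv_j\in\bX_{h_j}$ converge weakly to zero in $\bX$. Then $\bv_j=\nabla p_j+\br_j$
with $p_j\in H^1(\Omega)$, $\nabla p_j,\br_j\in\bX_{h_j}$ and
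\[
 \norm{\br_j}_{0,\Omega}+\norm{\gamma\br_j}_{-1/2,\Gamma}\to0 .
\]
The same holds for the spaces $\bX_{h_j}^\circ$.
\end{lemma}
\begin{proof}
Write $\bv_j=\nabla\varphi_j+\brho_j$ with $\brho_j$ orthogonal to $\nabla H^1(\Omega)$.
The map $\bv_j\mapsto\brho_j$ is a bounded linear operator on $\bX$. Hence $\brho_j$ tends
to zero weakly in $\bX$ and, by compactness, strongly in $L^2(\Omega)^3$. We set
$\br_j:=\pi_{h_j}\brho_j$ and $\nabla p_j:=\pi_{h_j}\nabla\varphi_j$. Then
$\norm{\br_j}_{0,\Omega}\to0$. Moreover, $\curl\br_j=\curl\bv_j$ tends to zero weakly in
$L^2(\Omega)^3$, and so strongly in the dual of $H^1(\Omega)^3$. By \eqref{green},
$\gamma\br_j\to\mathbf 0$ in $H^{-1/2}(\Gamma)^3$.
\end{proof}

\subsection{Stability and error estimates}

As in \cite{Hiptmair,BuffaHiptmair}, we reverse the sign of the gradient part of the test
functions. The form $B$ then splits, up to terms that tend to zero, into an electric and a
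magnetic part. Each of them has the structure of the form $A$ of Section \ref{s3}.

\begin{theorem}\label{mainMax}
Assume that $\cN_k=\{\mathbf 0\}$. There exist $h_0,\beta>0$ such that, for $h\le h_0$ and
all $(\bv',\bw')\in\bX_h\times\bX_h^\circ$,
\begin{equation}\label{infsup}
 \sup_{\mathbf 0\ne(\bv,\bw)\in\bX_h\times\bX_h^\circ}
 \frac{\abs{B(\bv',\bw';\bv,\bw)}}{\norm{(\bv,\bw)}_{\bX}}\ge\beta\norm{(\bv',\bw')}_{\bX}.
\end{equation}
Problem \eqref{coupled} has a unique solution. So has its Galerkin approximation for
$h\le h_0$, and
\begin{equation}\label{quasiMax}
 \norm{(\bH-\bH_h,\bG-\bG_h)}_{\bX}\lesssim
 \inf_{\bv\in\bX_h}\norm{\bH-\bv}_{\curl,\Omega}
 +\inf_{\bw\in\bX_h^\circ}\norm{\bG-\bw}_{\curl,\Omega}.
\end{equation}
The constants depend on $\Omega$, $k$, $\epsilon$, $\mu$, $m$ and the shape regularity.
\end{theorem}
\begin{proof}
Suppose that no such $h_0$ and $\beta$ exist. Then there are mesh pairs with $h_j\to0$ and
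$(\bH_j,\bG_j)\in\bX_{h_j}\times\bX_{h_j}^\circ$ of norm one for which the supremum in
\eqref{infsup} tends to zero. A subsequence converges weakly in $\bX\times\bX$. Every
element of $\bX\times\bX$ is a strong limit of discrete pairs, so the weak limit solves
\eqref{coupled} with $\bH^i=\mathbf 0$. By Proposition \ref{equiv} it is zero.

We decompose $\bH_j=\nabla p_j+\br_j$ and $\bG_j=\nabla q_j+\bs_j$ by Lemma \ref{split},
and use the bounded sequence of discrete test functions
\[
 \bv_j:=\br_j-\nabla p_j,\qquad\bw_j:=\bs_j-\nabla q_j .
\]
Put $\bsigma_j:=\curl\bH_j=\curl\bv_j$ and $\bzeta_j:=\curl\bG_j=\curl\bw_j$. Since
$\br_j$ and $\bs_j$ tend to zero in $L^2(\Omega)^3$,
\begin{align*}
 b(\bH_j,\bv_j)&=(\epsilon^{-1}\bsigma_j,\bsigma_j)_\Omega
   +k^2(\mu\nabla p_j,\nabla p_j)_\Omega+o(1),\\
 b_0(\bG_j,\bw_j)&=\norm{\bzeta_j}_{0,\Omega}^2+k^2\norm{\nabla q_j}_{0,\Omega}^2+o(1).
\end{align*}
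The traces $(\bsigma_j-\bzeta_j)\cdot\n$ and $\gamma(\bH_j-\bG_j)$ tend weakly to zero in
$H^{-1/2}$. By compactness, replacing $V_k$ with $V$ changes the boundary term by $o(1)$.
The traces of $\br_j$ and $\bs_j$ tend to zero strongly, and therefore
\begin{multline*}
 t(\bH_j-\bG_j,\bv_j+\bw_j)
 =\dual{V((\bsigma_j-\bzeta_j)\cdot\n),(\bsigma_j+\bzeta_j)\cdot\n}\\
 +k^2\dual{V\gamma\nabla(p_j-q_j),\gamma\nabla(p_j+q_j)}+o(1).
\end{multline*}
As $V$ is Hermitian, $\re\dual{V(\xi-\xi'),\xi+\xi'}=\norm{\xi}_V^2-\norm{\xi'}_V^2$.
Adding the three identities and dropping two nonnegative terms, we arrive at
\begin{multline*}
 \re B(\bH_j,\bG_j;\bv_j,\bw_j)\ge\re(\epsilon^{-1}\bsigma_j,\bsigma_j)_\Omega
 +k^2\re(\mu\nabla p_j,\nabla p_j)_\Omega\\
 +\left(\norm{\bzeta_j}_{0,\Omega}^2-\norm{\bzeta_j\cdot\n}_V^2\right)
 +k^2\left(\norm{\nabla q_j}_{0,\Omega}^2-\norm{\gamma\nabla q_j}_V^2\right)+o(1).
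\end{multline*}
The left-hand side tends to zero, and $\bzeta_j$ is solenoidal. The assumptions on
$\epsilon$ and $\mu$, together with Lemmas \ref{key} and \ref{keygrad}, now show that
$\bsigma_j$, $\nabla p_j$, $\bzeta_j$ and $\nabla q_j$ tend to zero in $L^2(\Omega)^3$.
Hence $\norm{(\bH_j,\bG_j)}_{\bX}\to0$. This contradiction proves \eqref{infsup}.

The Galerkin system is square, so for $h\le h_0$ it has a unique solution, bounded
uniformly in $h$. Any weak accumulation point as $h\to0$ solves \eqref{coupled}, and this
solution is unique by Proposition \ref{equiv}. Finally, let
$(\bv,\bw)\in\bX_h\times\bX_h^\circ$. Estimate \eqref{infsup}, Galerkin orthogonality and
the boundedness of $B$ give
$\norm{(\bH_h-\bv,\bG_h-\bw)}_{\bX}\lesssim\norm{(\bH-\bv,\bG-\bw)}_{\bX}$, which implies
\eqref{quasiMax}.
\end{proof}

Thus the method converges for every incident field. If $\bH$, $\bG$ and their curls belong
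to $H^s(\Omega)^3$ with $1/2<s\le m$, the interpolation estimates in \cite{Monk} show that
the error is $O(h^s)$.

\subsection{Resonant wave numbers}\label{sres}

To remove the assumption $\cN_k=\{\mathbf 0\}$, we let the reference medium absorb energy
through finitely many sources inside $\Omega$. This adapts the modified fundamental
solutions of Jones \cite{Jones}. Choose $\bchi_1,\dots,\bchi_J\in C_0^\infty(\Omega)^3$
such that
\begin{equation}\label{separate}
 \bw\in\cN_k,\quad(\bw,\bchi_l)_\Omega=0\ \text{ for }l=1,\dots,J
 \qquad\Longrightarrow\qquad\bw=\mathbf 0 .
\end{equation}
The modes need not be known for this purpose. Since $\cN_k$ has finite dimension,
\eqref{separate} holds for all sufficiently long initial segments of any sequence in
$C_0^\infty(\Omega)^3$ whose span is dense in $L^2(\Omega)^3$. Let $\bPhi_l$ be the
radiating solution of $\curl\curl\bPhi_l-k^2\bPhi_l=\bchi_l$ in $\R^3$, which is smooth.
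For $\bu\in\bX$ we define numbers $d_l(\bu)$ by
\begin{equation}\label{dl}
 d_l(\bu)-i\sum_{j=1}^J(\bPhi_j,\bchi_l)_\Omega\,d_j(\bu)=i(\cH\bu,\bchi_l)_\Omega,
 \qquad l=1,\dots,J .
\end{equation}
This system is uniquely solvable. Indeed, let $(d_l)$ solve its homogeneous version, and
put $\bPhi:=\sum_ld_l\bPhi_l$ and $\bchi:=\sum_ld_l\bchi_l$. Then
$\sum_l\abs{d_l}^2=i(\bPhi,\bchi)_\Omega$. Green's formula on large balls and the radiation
condition give
\[
 \im(\bPhi,\bchi)_\Omega=k\lim_{R\to\infty}\int_{\abs{\x}=R}\abs{\bPhi}^2\,dS\ge0,
\]
and so all $d_l$ vanish.

With the finite rank modifications
\begin{align*}
 \tilde b_0(\bu,\bv)&:=b_0(\bu,\bv)-i\sum_{l=1}^J(\bu,\bchi_l)_\Omega(\bchi_l,\bv)_\Omega,\\
 \tilde t(\bu,\bv)&:=t(\bu,\bv)-\sum_{l=1}^Jd_l(\bu)\dual{\curl\bPhi_l,\gamma\bv},\qquad
 \tilde\cH\bu:=\cH\bu+\sum_{l=1}^Jd_l(\bu)\bPhi_l,
\end{align*}
we replace \eqref{coupled} by
\begin{equation}\label{coupledRes}
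\begin{array}{rcll}
 b(\bH,\bv)+\tilde t(\bH-\bG,\bv)&=&b_0(\bH^i,\bv)&\forall\bv\in\bX,\\[1ex]
 \tilde b_0(\bG,\bw)+\tilde t(\bH-\bG,\bw)&=&\tilde b_0(\bH^i,\bw)&\forall\bw\in\bX .
\end{array}
\end{equation}

\begin{theorem}\label{mainRes}
Let $k>0$ be arbitrary, and assume \eqref{separate} and uniqueness for \eqref{maxwell}.
Then all conclusions of Theorem \ref{mainMax} hold for \eqref{coupledRes}, its form and
its Galerkin approximation in $\bX_h\times\bX_h^\circ$. The fields $\bH$ and
$\bH^s:=\tilde\cH(\bH-\bG)|_{\Omega^e}$ solve \eqref{maxwell}.
\end{theorem}
\begin{proof}
We first check the three facts on which Proposition \ref{equiv} relies. If
$\tilde b_0(\bw,\cdot)=0$, then
$0=\im\tilde b_0(\bw,\bw)=-\sum_l\abs{(\bw,\bchi_l)_\Omega}^2$. Hence $\bw\in\cN_k$, and
$\bw=\mathbf 0$ by \eqref{separate}. Next, the $\bPhi_l$ are smooth across $\Gamma$ and
are radiating solutions of the homogeneous equation in $\Omega^e$. Thus $\tilde\cH\bu$ is
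such a solution too, and it satisfies \eqref{jumps}. Finally, \eqref{dl} means that
$d_l(\bu)=i(\tilde\cH\bu,\bchi_l)_\Omega$, while \eqref{green} gives
$b_0(\bPhi_l,\bv)=(\bchi_l,\bv)_\Omega+\dual{\curl\bPhi_l,\gamma\bv}$. Together with
\eqref{bt} and $\curl\curl\tilde\cH\bu=k^2\tilde\cH\bu+\sum_ld_l(\bu)\bchi_l$, this yields
\[
 -\tilde t(\bu,\bv)=\tilde b_0(\tilde\cH\bu,\bv)
 =(\curl\tilde\cH\bu,\curl\bv)_\Omega-(\curl\curl\tilde\cH\bu,\bv)_\Omega .
\]

Now let $(\bH,\bG)$ solve \eqref{coupledRes} and set $\bU:=\bH^i+\tilde\cH(\bH-\bG)$. The
second equation gives $\tilde b_0(\bG-\bU,\cdot)=0$, so $\bG=\bU$ in $\Omega$. The first
equation is again \eqref{first}. As in Proposition \ref{equiv}, we conclude that
\eqref{maxwell} holds. If $\bH^i=\mathbf 0$, then $\bH=\mathbf 0$, hence
$\tilde b_0(\bG,\cdot)=0$ and $\bG=\mathbf 0$.

The form of \eqref{coupledRes} differs from $B$ by a bounded form of finite rank. The
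latter tends to zero when its first argument converges weakly to zero and its second
argument stays bounded. It therefore adds only a term $o(1)$ to the proof of Theorem
\ref{mainMax}, and the rest of that proof is unchanged.
\end{proof}

\end{document}
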